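\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic lines and zero-dimensional schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hilbert function of the union of a zero-dimensional scheme $Z\subset\PP^n$, $n\ge4$, and any number of generic lines. If $Z$ is any scheme of maximal rank, we show that it is the expected one in every degree from the regularity of $Z$ on. For arbitrary $Z$ this fails, and we find the optimal bound on the degree up to an additive constant. We also determine the whole Hilbert function when $Z$ consists of at most $n-2$ generic points of arbitrary multiplicities.
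\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_0,\dots,x_n]$, with $k$ algebraically closed of characteristic zero. A scheme $X\subset\PP^n$ has \emph{maximal rank} if each restriction map $R_d\to H^0(\mathcal O_X(d))$ is injective or surjective. An $m$-multiple point $mP$, defined by $I_P^m$, has this property. By theorems of Alexander and Hirschowitz, so do generic unions of double points, outside a known list \cite{AH95}, and generic unions of sufficiently many points of bounded multiplicity \cite{AH00}. In dimension one, Hartshorne and Hirschowitz \cite{HH} proved it for generic unions of lines when $n\ge3$.

Less is known when lines and non-reduced points occur together. Carlini, Catalisano and Geramita \cite{CCG} proved that a generic union of lines and \emph{one} multiple point has maximal rank if $n\ge4$. They conjectured the list of exceptions for $n=3$, and their conjecture was proved by Ballico \cite{B1}, after partial results in \cite{AB}. Ballico also studied lines together with generic double points \cite{B2,B3}. For the variant in which the multiple point is replaced by a multiple line, see \cite{Al,BDSSS}.

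Here we let $X$ be the union of $s$ generic lines and an arbitrary nonempty zero-dimensional scheme $Z$. Let $m(Z)$ be the least $m\ge1$ such that $Z$ imposes independent conditions on $R_{m-1}$. This is the regularity of $I_Z$, and $m(mP)=m$. For $d\ge m(Z)$, counting conditions suggests that
\begin{equation}\tag{$*$}
\dim (I_X)_d=\max\left\{\binom{d+n}{n}-\deg Z-s(d+1),\,0\right\}.
\end{equation}
We prove three results for $n\ge4$.

First, $(*)$ holds for \emph{every} $Z$ of maximal rank, every $d\ge m(Z)$ and every $s$ (Theorem \ref{main}). The case $Z=mP$ is the theorem of \cite{CCG}, so that theorem depends only on the Hilbert function of the multiple point. Our result applies to all the unions of multiple points mentioned above. It gives the Hilbert function of $X$ in every degree except $m(Z)-1$, where $(*)$ can fail.

Second, we find the Hilbert function of $X$ in all degrees when $Z$ consists of at most $n-2$ generic points of arbitrary multiplicities (Theorem \ref{several}). These schemes $Z$ need not have maximal rank.

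Third, we remove all hypotheses on $Z$ (Theorem \ref{arbitrary}). The condition $d\ge m(Z)$ is then no longer sufficient. The correct threshold is asymptotic to $\left(\frac n{n-1}\right)^{1/(n-1)}m(Z)$, and we determine it up to an absolute additive constant.

We do not settle the analogues of the first and third results in $\PP^3$, nor the case of $n-1$ points in the second.

Besides the degenerations of \cite{HH,CCG}, the proofs use two new tools. Lemma \ref{step}, in the spirit of the differential Horace method \cite{AH95,AH00}, divides the conditions imposed by one line between trace and residual. Lemma \ref{star} shows that the intersection points of generic lines in a plane impose as many conditions as possible on every linear system.

\section{Basic facts and notation}

Put $S=k[x_0,\dots,x_{n-1}]$ and $z=x_n$. Let $V\subset R_d$ be a subspace. For a subscheme $Y$ we write $V(-Y)=V\cap I_Y$ and $V|_Y=V/V(-Y)$. We say that $Y$ \emph{kills} $V$ if $V(-Y)=0$. For a form $h$ we write $V:h=\{F\mid hF\in V\}$.

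\begin{defn}
Set
\[
\tau(V)=\frac{\dim V}{d+1},\qquad t(V)=\lfloor\tau(V)\rfloor,\qquad \rho(V)=\dim V-(d+1)t(V).
\]
Let $\kappa_s(V)$ be the dimension of the space of forms of $V$ vanishing on $s$ generic lines. We call $V$ \emph{good} if $\kappa_s(V)=\max\{\dim V-s(d+1),0\}$ for all $s$.
\end{defn}

The inequality $\ge$ always holds, and it suffices to check equality for $s=\lfloor\tau(V)\rfloor$ and $s=\lceil\tau(V)\rceil$. Recall that $r$ generic points of an irreducible variety $Y$ impose $\min\{r,\dim V|_Y\}$ conditions on $V$. Thus $V$ is good if and only if it is killed by some union of $t(V)$ lines and $\rho(V)$ collinear points.

If $V^0$ is a limit of translates of $V$ under $GL_{n+1}$, then $\kappa_s(V)\le\kappa_s(V^0)$ by semicontinuity. By Borel's fixed point theorem, the closure of the orbit of $V$ under the triangular substitutions $x_j\mapsto\sum_{i\le j}c_{ij}x_i$ contains a fixed point. The fixed points are the \emph{strongly stable} spaces: those spanned by a set of monomials closed under replacing a factor $x_j$ by $x_i$ with $i<j$ (see \cite[\S15.9]{E}).

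For $e\ge1$ put
\[
D_n(e)=\tau(R_e)-\tau(R_{e-1})=\frac{n-1}{n(e+1)}\binom{e+n-1}{n-1}.
\]
This increases with $n$. Since $(e-1)(e-2)\ge0$ and $(e-5)(e-6)\ge0$ for every integer $e$, we have
\begin{equation}\label{D}
D_3(e)=\frac{e+2}3,\qquad D_4(e)=\frac{(e+2)(e+3)}8\ge\max\{e+1,\,2e-3\}.
\end{equation}
If $Z$ is zero-dimensional and $e\ge m(Z)$, then
\begin{equation}\label{DZ}
\tau((I_Z)_e)-\tau((I_Z)_{e-1})=D_n(e)+\frac{\deg Z}{e(e+1)}.
\end{equation}
Choose coordinates so that $H=\{z=0\}$ misses $Z$. Then $(I_Z)_e:z=(I_Z)_{e-1}$ for all $e$, and hence $(I_Z)_e|_H=S_e$ for $e\ge m(Z)$. Under $z\mapsto\eps z$, $\eps\to0$, the space $(I_Z)_e$ tends to
\begin{equation}\label{limit}
\bigoplus_{i\ge0} z^i\,(I_Z)_{e-i}|_H .
\end{equation}

A \emph{sundial} is the flat limit of a pair of meeting lines and a point which approaches their intersection from outside their plane. We use the following known results.

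\begin{thm}[{\cite{HH} for $a=0$; \cite[Theorem 4.4]{CCGs}}]\label{sundials}
For $n\ge3$, a generic union of $a$ sundials and $b$ lines imposes $\min\{\binom{d+n}n,(2a+b)(d+1)\}$ conditions on $R_d$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{B1}; \cite{HH} for $m\le1$}]\label{ballico}
If $P\in\PP^3$ and $d>m\ge0$, then $(I_P^m)_d$ is good.
\end{thm}

The next two lemmas record the degeneration used in \cite{HH,CCG}.

\begin{lem}\label{nodes}
Let $H=\{h=0\}$ be a hyperplane, $A$ a union of $s'$ lines not contained in $H$, $C\subset H$ a union of $j$ distinct lines, and $\Sigma$ a set of singular points of $C$. For every $V\subset R_d$,
\[
\kappa_{s'+j}(V)\le\dim V|_H\bigl(-C-(A\cap H)\bigr)+\dim (V:h)(-A-\Sigma).
\]
\end{lem}

\begin{proof}
Take $h$ as a coordinate. Lift the $i$-th line of $C$ out of $H$ by the equation $h=\eps\ell_i$, where $\ell_i$ is a generic linear form on it. Consider the space of forms of $V$ vanishing on $A$ and on the lifted lines, and take its limit as $\eps\to0$. This limit has dimension at least $\kappa_{s'+j}(V)$.

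A form $F$ in the limit vanishes on $A$ and $C$. Each $P\in\Sigma$ has two distinct lifts, so $\partial F/\partial h$ vanishes at $P$. In particular, if $F=hG$, then $G$ vanishes on $A$ and $\Sigma$. Restricting the limit to $H$ gives the inequality.
\end{proof}

\begin{lem}\label{sunstep}
Let $n\ge4$, $d\ge m(Z)$ and $V=(I_Z)_d$. Suppose that a union $A$ of $s'$ generic lines imposes $s'd$ conditions on $(I_Z)_{d-1}$, and that a generic hyperplane kills $W=(I_Z)_{d-1}(-A)$. If $0\le\nu\le\min\{\dim W,s'\}$ and $s\ge s'+2\nu$, then
\[
\kappa_s(V)\le\max\{\dim W-\nu,\ \dim V-s(d+1)\}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{nodes} with $H$ generic. Let $C$ consist of $\nu$ generic pairs of meeting lines and $s-s'-2\nu$ further generic lines of $H$, and let $\Sigma$ be its set of nodes. These are generic points of $H$, so the second term is $\dim W-\nu$.

To bound the first term, move $\nu$ of the generic points $A\cap H$ to the nodes, forming sundials. By Theorem \ref{sundials}, this term is at most $\max\{0,\dim V|_H-(s-s')(d+1)-(s'-\nu)\}$. Adding the two bounds gives the result.
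\end{proof}

We now come to our main tool. Fix a hypersurface $Y=\{h=0\}$ of degree $\delta$ and an irreducible family $\Gamma$ of lines on $Y$, of one of the following two kinds:
\begin{itemize}
\item $\delta=1$, and $\Gamma$ consists of all lines in the hyperplane $Y$;
\item $\delta=2$, $Y\subset\PP^4$ is the cone over a smooth quadric surface, and $\Gamma$ consists of the lines which miss the vertex and project to lines of a fixed ruling.
\end{itemize}
In both cases $\Gamma$ covers a dense subset of $Y$, and a generic line of $\PP^n$ meets $Y$ in $\delta$ generic points. If $\gamma$ is a linear parametrization of a line of $\Gamma$, then the partial derivatives of $h$, composed with $\gamma$, span the binary forms of degree $\delta-1$. Hence for every binary form $q$ of degree $\delta$ there is a linear $\gamma'$ with
\begin{equation}\label{push}
h(\gamma+\eps\gamma')=\eps q+O(\eps^2).
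\end{equation}
In other words, the line can be pushed off $Y$ so as to meet it near prescribed points.

\begin{defn}
We say that $V$ satisfies $G(\phi)$ if it is killed by some union of $t(V)$ lines, at least $\phi$ of which belong to $\Gamma$, and $\rho(V)$ points on a line of $\Gamma$. Such a space is good.
\end{defn}

\begin{lem}\label{step}
Let $V\subset R_d$ with $d\ge\delta$, and put $V'=V:h$ and $T=V|_Y$. Write $t,\rho$ for the invariants of $V$, and $\tau',t',\rho'$ for those of $V'$. Suppose that:
\begin{itemize}
\item[(i)] $V'$ satisfies $G(\lceil\rho'/\delta\rceil)$;
\item[(ii)] $t\ge\lceil\tau'\rceil$;
\item[(iii)] $t-t'$ generic lines of $\Gamma$, and $\rho$ generic points on another generic line of $\Gamma$, impose $(t-t')(d+1)+\rho$ conditions on $T$.
\end{itemize}
Then $V$ satisfies $G(t-\lceil\tau'\rceil)$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{dimT}
\dim T=\dim V-\dim V'=(t-t')(d+1)+\rho+\delta t'-\rho'.
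\end{equation}
Let $C$ be the union of $t-\lceil\tau'\rceil$ generic lines of $\Gamma$ and $\rho$ generic points on another such line. If $\rho'=0$, then $t'$ generic lines kill $V'$, and their $\delta t'$ points on $Y$ kill $T(-C)$. Together with $C$ they kill $V$, as required.

Suppose $\rho'>0$. Put $\phi=\lceil\rho'/\delta\rceil$ and $\eta=\delta\phi-\rho'\in\{0,1\}$. Take generic lines $\Lambda,L_1,\dots,L_\phi$ of $\Gamma$, and generic lines $L_{\phi+1},\dots,L_{t'}$ of $\PP^n$. By (i), the space $W=V'(-L_1-\dots-L_{t'})$ has dimension $\rho'$ and is killed by $\Lambda$.

For $i>\phi$ put $E_i=L_i\cap Y$, and let
\[
N=T(-C-E_{\phi+1}-\dots-E_{t'}).
\]
By (iii) and \eqref{dimT}, $T(-C)$ maps onto $H^0(\mathcal O_\Lambda(d))$ with a kernel of dimension $\delta t'-\rho'$. The $\delta(t'-\phi)$ generic points of the $E_i$ impose independent conditions on this kernel. So $\dim N=d+1+\eta$, and $N$ maps onto $H^0(\mathcal O_\Lambda(d))$. Since $N$ does not depend on $\Lambda,L_1,\dots,L_\phi$, it also maps onto $H^0(\mathcal O_{L_i}(d))$ for each $i\le\phi$.

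If $\eta=1$, let $f_i$ span $N(-L_i)$ for $i\le\phi$. Then $f_i|_\Lambda\ne0$, because $\Lambda$ is generic. Choose a nonzero form $q$ of degree $\delta$ on $\Lambda$ which, if $\eta=1$, divides none of the $f_i|_\Lambda$. The space
\[
K=\{f\in N\mid f|_\Lambda\in q\,W|_\Lambda\}
\]
has dimension $\rho'+\eta=\delta\phi$, and each one of $L_1,\dots,L_\phi$ kills it. We can therefore choose successively sets $E_i\subset L_i$ of $\delta$ points, $i\le\phi$, whose union kills $K$. It follows that the linear system in $(f,g)\in T\oplus V'$
\begin{equation}\label{system}
f|_C=0,\qquad f|_{E_i}=0,\quad g|_{L_i}=0\quad(1\le i\le t'),\qquad f|_\Lambda+q\,g|_\Lambda=0
\end{equation}
has only the zero solution. This is an open condition. Applying \eqref{push} to $L_1,\dots,L_\phi$, we may assume that no $L_i$ lies in $Y$ and that $E_i=L_i\cap Y$ for all $i$.

Choose a basis $F_1,\dots,F_a,hg_1,\dots,hg_b$ of $V(-C-L_1-\dots-L_{t'})$ in which the $F_i|_Y$ are linearly independent. Move $\Lambda$ to a line $\Lambda_\eps$ as in \eqref{push}, using the form $q$. Restrict the basis to $\Lambda_\eps$, and divide the last $b$ restrictions by $\eps$. At $\eps=0$ we obtain the binary forms $F_i|_\Lambda$ and $q\,g_l|_\Lambda$, which are linearly independent by \eqref{system}. So for generic $\eps$, the union of $C$, the $L_i$ and $\Lambda_\eps$ kills $V$.
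\end{proof}

\begin{lem}\label{chain}
Let $V\subset R_d$, $d\ge1$, and let $H=\{h=0\}$ be a hyperplane. Put $V_e=V:h^{d-e}$ and $\Delta_e=\tau(V_e)-\tau(V_{e-1})$. Suppose that every $V_e|_H$ is good on $H$, that $\Delta_d\ge1$, and that
\begin{equation}\label{gap}
\Delta_e>e+1-\frac1e-\frac1{e+1}\qquad\text{whenever $1\le e<d$ and $V_e\ne0$.}
\end{equation}
Then $V$ is good.
\end{lem}

\begin{proof}
Take $Y=H$. The integer $\phi_e=t(V_e)-\lceil\tau(V_{e-1})\rceil$ is at least $\Delta_e-\frac e{e+1}-\frac{e-1}e$. Thus $\phi_d\ge0$, and $\phi_e\ge e\ge\rho(V_e)$ in the range of \eqref{gap}.

The space $V_0$ and all zero spaces have $\rho=0$ and satisfy $G(0)$. Suppose that $V_e\neq0$ and that $V_{e-1}$ satisfies $G(\rho(V_{e-1}))$. Then $\rho(V_{e-1})\le t(V_{e-1})$, so \eqref{dimT} and the goodness of $V_e|_H$ give condition (iii) of Lemma \ref{step}. Hence $V_e$ satisfies $G(\phi_e)$, and we conclude by induction.
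\end{proof}

Our last lemma concerns the plane. Consider a graph with vertices $1,\dots,j$. Let $r_i$ be the number of neighbours of $i$ smaller than $i$, and put $N_i=r_1+\dots+r_i$. Call the graph \emph{admissible} if for every $i$
\[
r_i=0\qquad\text{or}\qquad\binom{r_i}2<N_i<\binom{r_i+2}2 .
\]
For example, complete graphs are admissible.

\begin{lem}\label{star}
Take $j$ generic lines in the plane, and the $N=N_j$ intersection points corresponding to the edges of an admissible graph. These points impose $\min\{N,\dim E\}$ conditions on any given finite-dimensional space $E\subset k[u,v]$.
\end{lem}

\begin{proof}
We use induction on $j$, and may assume $r=r_j>0$. Shrinking or enlarging $E$, we may assume $\dim E=N$. We then homogenize, degenerate to a strongly stable space and dehomogenize. So we may assume that $E$ is spanned by a set of monomials closed under taking divisors and under replacing a factor $v$ by $u$.

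For each degree $i$ occurring in $E$, let $\alpha_i$ be the least exponent of $u$ in a monomial of $E$ of degree $i$. Then $\alpha_i\le\alpha_{i+1}$, and the inequality is strict if $\alpha_{i+1}>0$. The degrees $0,\dots,r-1$ occur because $N>\binom r2$. Also $v^r\notin E$ because $N<\binom{r+2}2$. Therefore $\alpha_{r-1}<\alpha_r$ if the degree $r$ occurs. It follows that, among the sets of $r$ monomials of $E$ with distinct degrees, exactly one minimizes the total exponent of $u$, and its degrees are $0,\dots,r-1$.

Take $u=\eps v$ as the last line. Its $r$ points are $(\eps v_l(\eps),v_l(\eps))$, with the $v_l(0)$ distinct. Expand the $N\times N$ evaluation determinant along the corresponding rows. The minor belonging to monomials $u^{a_i}v^{b_i}$ is $\eps^{\sum a_i}\det(v_l^{a_i+b_i})$, which vanishes if two of them have the same degree. So only one term contributes to the lowest possible power of $\eps$. Its coefficient is, up to sign, a Vandermonde determinant times the determinant of the other $N-r$ monomials at the other $N-r$ points. This is nonzero by induction.
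\end{proof}

\section{The main theorem for schemes of maximal rank}

By \eqref{limit}, the first case $d=m(Z)$ of the theorem reduces to the following statement.

\begin{prop}\label{base}
Let $n\ge4$ and $d\ge1$. For every subspace $U\subset S_{d-1}$, the space $V=S_d\oplus zU$ is good.
\end{prop}

\begin{proof}
Acting on $x_0,\dots,x_{n-1}$, we may assume that $U$ is strongly stable. For $0\le e\le d$ put
\[
U_e=U:x_{n-1}^{d-e},\qquad V_e=V:x_{n-1}^{d-e}=S_e\oplus zU_e ,
\]
and let $u_e=\dim U_e$ and $\Delta_e=\tau(V_e)-\tau(V_{e-1})$. The spaces $U_e$ are strongly stable, $U_0=0$, and $S_1U_{e-1}\subset U_e$.

Count the pairs $(\mu,i)$, where $\mu$ is a monomial of $U_{e-1}$ and $0\le i<n$, weighting each by the exponent of $x_i$ in $x_i\mu$. This gives $(e-2+n)u_{e-1}\le(e-1)u_e$. Hence $u_e/(e+1)\ge u_{e-1}/e$, and so
\begin{equation}\label{Delta}
\Delta_e\ge D_{n-1}(e).
\end{equation}

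Suppose that $n\ge5$ and that the proposition holds in $\PP^{n-1}$. Then the restriction of each $V_e$ to $x_{n-1}=0$ is good. By \eqref{Delta} and \eqref{D} we have $\Delta_e\ge e+1$, so Lemma \ref{chain} shows that $V$ is good.

It remains to treat $n=4$. We use induction on $d$. Every space of linear forms is good, so let $d\ge2$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $\Delta_d>(2d+1)/4$.}

Let $H=\{x_3=0\}$, $t'=t(V_{d-1})$ and $\rho'=\rho(V_{d-1})$. The trace $T=V|_H$ consists of the forms $f+zg$ with $f\in k[x_0,x_1,x_2]_d$ and $g\in U|_H$. In particular $\dim T\le(d+1)^2$. Put
\[
x=\tau(V)-t'=\Delta_d+\frac{\rho'}d=\frac{\dim T+\rho'-t'}{d+1}\le d+2 .
\]
We must compute $\kappa_{t'+j}(V)$ for $j=\lfloor x\rfloor$ and $j=\lceil x\rceil$. Fix such a $j$, and let $\nu=\min\{\rho',\max\{j-1,2j-4\}\}$.

We construct a union $C$ of $j$ lines of $H\simeq\PP^3$ with $\nu$ nodes. For $j\le2$ take a generic such curve. For $j\ge3$ take two generic lines $M_1,M_2$, and choose the other $j-2$ lines generically subject to the following incidences:
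\begin{itemize}
\item if $\nu\le j-2$, then $\nu$ of them meet $M_1$;
\item if $\nu>j-2$, then all of them meet $M_1$, and $\nu-(j-2)$ of them also meet $M_2$.
\end{itemize}
In all cases, forgetting the coordinate $z$ projects $C$ onto $j$ generic lines of $\PP^2$.

The graph of pairs of \emph{disjoint} lines of $C$ is admissible. This is clear for $j\le2$. For $j\ge3$, list $M_1,M_2$ first, and list last the lines meeting exactly one of them. Suppose that the $i$-th line after $M_1,M_2$ misses $c_i$ of these two lines. Its invariants are $r=i-1+c_i$ and $N=\binom i2+1+c_1+\dots+c_i$. If $c_i=2$, then $N=\binom{r+1}2$. If $c_i=0$, then $N=\binom{r+1}2+1$. If $c_i=1$, then $0<N-\binom r2\le2r$. Each of these satisfies the required condition.

If $f+zg$ vanishes on $C$, then $g$ vanishes wherever the projections of two disjoint lines cross. If moreover $g=0$, then $f$ vanishes on the $j$ projected lines. Lemma \ref{star} therefore gives
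\begin{align*}
\dim T(-C)&\le\binom{d+2-j}2+\max\Bigl\{0,\ \dim U|_H-\binom j2+\nu\Bigr\}\\
&=\max\Bigl\{\binom{d+2-j}2,\ \dim T-j(d+1)+\nu\Bigr\}.
\end{align*}

Let $A$ be a union of $t'$ generic lines of $\PP^4$. By induction, $W=V_{d-1}(-A)$ has dimension $\rho'$ and is killed by a generic line. A substitution $x_3\mapsto x_3+\alpha x_0+\beta x_1$ preserves $V_{d-1}$ and moves that line into $H$. So $W$ is also killed by a generic line of $H$. The nodes of $C$ are generic points on such lines, hence they impose $\nu$ conditions on $W$.

Since $A\cap H$ consists of $t'$ generic points, Lemma \ref{nodes} yields
\[
\kappa_{t'+j}(V)\le\max\Bigl\{\rho'-\nu+\max\Bigl\{0,\binom{d+2-j}2-t'\Bigr\},\ (d+1)(x-j)\Bigr\}.
\]
By Lemma \ref{num1} in the Appendix, the right side is at most $\max\{0,(d+1)(x-j)\}$. This is the expected value.

\medskip
\noindent\emph{Case 2: $\Delta_d\le(2d+1)/4$.}

By \eqref{Delta} we have $\Delta_2\ge4/3>5/4$, so $d\ge3$. We first prove that
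\begin{equation}\label{small}
\Delta_e\le\frac{2e+1}4\quad(3\le e\le d),\qquad\text{and}\qquad U_2=0 .
\end{equation}
Suppose that for some $e\ge3$ we have $\Delta_e\le(2e+1)/4$, $\Delta_{e-1}>(2e-1)/4$ and $U_{e-1}\ne0$. Put $a_e=u_e-u_{e-1}$, the number of monomials of $U_e$ in $x_0,x_1,x_2$. Let $\lambda\ge1$ be the number of monomials of $U_{e-1}$ in $x_0,x_1$.

Strong stability gives $a_{e-1}\le\binom{\lambda+1}2$. It also gives $a_e\ge a_{e-1}+\lambda+1$, since $U_e$ contains $x_2U_{e-1}$ and $\lambda+1$ monomials in $x_0,x_1$. Taking the second difference of $\dim V_e$, we find
\[
e+1+a_e-a_{e-1}=(e+1)\Delta_e-(e-1)\Delta_{e-1}<\frac{3e}2 .
\]
Thus $\lambda+1<e/2-1$, so $e>6$ and $a_{e-1}<(e-2)(e-4)/8$. On the other hand, $\Delta_{e-1}\le(e+1)/3+a_{e-1}/e$, which gives $a_{e-1}>e(2e-7)/12$. These bounds are incompatible for $e>6$.

So the bound on $\Delta_e$ passes to $\Delta_{e-1}$ when $U_{e-1}\ne0$. When $U_{e-1}=0$ and $e\ge4$, we have $\Delta_{e-1}=(e+1)/3\le(2e-1)/4$ anyway. This proves the first part of \eqref{small}. The second part follows by taking $e=3$, because $\Delta_2>5/4$.

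Now let $h=x_0^2+x_1^2+x_2^2+x_3^2$ and let $Y\subset\PP^4$ be the cone it defines. We claim that $V_e:h=V_{e-2}$. Strong stability gives $hU_{e-2}\subset U_e$. Conversely, suppose $hg\in U_e$, where $g\neq0$ involves no monomial of $U_{e-2}$. If $\mu$ is a monomial of $g$ with the highest power of $x_3$, then $x_3^2\mu$ occurs in $hg$. Hence $\mu\in U_{e-2}$, a contradiction.

We show by induction in steps of two that $V_e$ satisfies $G(\lceil\rho(V_e)/2\rceil)$. This is clear for $V_0=k$ and $V_1=S_1$, which have $\rho=0$. For $e\ge2$ we apply Lemma \ref{step}, whose condition (i) is the inductive hypothesis. By \eqref{Delta},
\[
t(V_e)-\lceil\tau(V_{e-2})\rceil\ge\frac{2e+3}3-\frac e{e+1}-\frac{e-2}{e-1}>\frac{e-1}2 .
\]
So this integer is at least $e/2\ge\rho(V_e)/2$. This gives condition (ii), and shows that the conclusion of Lemma \ref{step} is strong enough for the induction.

For (iii), note that $S_e|_Y$ is the space of forms of bidegree $(e,e)$ on the quadric surface, on which $e+1$ lines of a ruling impose independent conditions. So we only need $\tau(V_e)-t(V_{e-2})\le e+1$. For $e\ge4$ this holds because $\Delta_e+\Delta_{e-1}\le e$ by \eqref{small}. For $e=3$ the left side is at most $7/4+4/3$, and for $e=2$ it is $7/3$. Hence $V=V_d$ is good.
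\end{proof}

\begin{thm}\label{main}
Let $n\ge4$, and let $Z\subset\PP^n$ be any zero-dimensional scheme of maximal rank. Let $X$ be the union of $Z$ and $s$ generic lines. For every $d\ge m(Z)$, that is, whenever $\deg Z\le\binom{d+n-1}n$, we have
\[
\dim(I_X)_d=\max\left\{\binom{d+n}n-\deg Z-s(d+1),\,0\right\}.
\]
\end{thm}

\begin{proof}
We must show that $V=(I_Z)_d$ is good. If $\deg Z=1$, we may regard $Z$ as a generic point and apply Theorem \ref{sundials}. Let $\deg Z\ge2$, and use induction on $d$.

If $d=m(Z)$, then $(I_Z)_{d-2}=0$ because $Z$ has maximal rank. So the limit \eqref{limit} has the form $S_d\oplus zU$, and Proposition \ref{base} applies.

Let $d>m(Z)$, and let $t',\rho'$ be the invariants of the good space $(I_Z)_{d-1}$. By Lemma \ref{sunstep} with $s'=t'$ and $\nu=\rho'$, it suffices to show that $\rho'\le t'$ and $t(V)-t'\ge2\rho'$. The first inequality holds because
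\[
\tau((I_Z)_{d-1})\ge\frac{\dim S_{d-1}}d\ge\frac{(d+1)(d+2)}6\ge d-1 .
\]
For the second, \eqref{DZ} and \eqref{D} give
\begin{align*}
t(V)-t'-2\rho'&=D_n(d)+\frac{\deg Z}{d(d+1)}-\frac{\rho(V)}{d+1}-\Bigl(2-\frac1d\Bigr)\rho'\\
&\ge2d-3+\frac{\deg Z}{d(d+1)}-\frac d{d+1}-\Bigl(2-\frac1d\Bigr)(d-1)\\
&=-1+\frac{\deg Z-1}{d(d+1)}>-1 .\qedhere
\end{align*}
\end{proof}

\begin{rem}
For $d\le m(Z)-2$ we have $(I_X)_d=0$, so the only degree left out is $m(Z)-1$. The theorem cannot be extended to that degree. Indeed, for $d\ge2$ the ideal $x_0^{d-1}(x_0,x_1,x_2)+(x_0,\dots,x_{n-1})^{d+1}$ defines a scheme of maximal rank with $\dim(I_Z)_d=3$, and a line imposes only two conditions on this space. The theorem also fails for $n=3$, as the example $Z=dP$, $2\le s\le d$, of \cite{CCG} shows.
\end{rem}

\section{The main theorem for several multiple points}

\begin{prop}\label{box}
Let $n\ge3$ and $b_3,\dots,b_n\ge1$. Let $V\subset R_d$ be spanned by the monomials in which $x_i$ has exponent at most $b_i$ for $3\le i\le n$. Then $V$ is good.
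\end{prop}

\begin{proof}
We use induction on $n$, the case $n=3$ being Theorem \ref{ballico}. Let $n\ge4$ and $d\ge1$, and order the variables so that $b_3\ge b_n$. We apply Lemma \ref{chain} with $h=x_n$.

The space $V_e$ is defined in degree $e$ by the bounds $b_3,\dots,b_{n-1},c$, where $c=b_n-(d-e)$. It is zero if $c<0$. Its restriction to $x_n=0$ is good by induction. For $e\ge1$ and $c\ge0$, counting monomials gives
\[
(e+1)\Delta_e=\dim V_e|_{x_n=0}-\frac{\dim V_{e-1}}e=\sum_\mu\psi(e-\deg\mu).
\]
Here $\mu$ runs over the allowed monomials in $x_3,\dots,x_{n-1}$, and $\psi\ge0$ is the function in Lemma \ref{num2} of the Appendix.

By that lemma, the term $\mu=1$ alone gives $\Delta_d\ge1$. If $e<d$, then $c+1\le b_3$, so the sum includes $\mu=1,x_3,\dots,x_3^{c+1}$. The same lemma then gives \eqref{gap}.
\end{proof}

\begin{thm}\label{several}
Let $n\ge3$ and $r\le n-2$. Let $X\subset\PP^n$ be a generic union of $s$ lines and $r$ points of multiplicities $m_1,\dots,m_r$. For $d\ge\max m_i$ put
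\[
N=\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}\binom{d+n-\sum_{i\in J}(d-m_i+1)}{n},
\]
where $\binom an=0$ for $a<n$. Then
\[
\dim(I_X)_d=\max\{N-s(d+1),0\},
\]
except when $r=n-2$, $m_1=\dots=m_r=d$ and $2\le s\le d$. In that case $\dim(I_X)_d=\binom{d-s+2}2$. For $d<\max m_i$ we have $(I_X)_d=0$.
\end{thm}

\begin{proof}
The last statement is clear. Place the $i$-th point at the coordinate vertex corresponding to $x_{i+2}$. The forms of degree $d$ with the given multiplicities are spanned by the monomials in which $x_{i+2}$ has exponent at most $d-m_i$ for all $i$. By inclusion and exclusion, there are $N$ of these.

If $m_i=d$, the variable $x_{i+2}$ does not occur. We discard it by projecting, and generic lines project to generic lines. If at least four variables remain, Proposition \ref{box} applies.

Otherwise $r=n-2$ and all $m_i=d$. We are then counting the ternary forms of degree $d$ vanishing on $s$ lines. Their dimension is $\binom{d-s+2}2$ for $s\le d$ and zero for $s>d$. This agrees with the general formula for $s\le1$ and for $s>d$.
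\end{proof}

\begin{rem}
With $n$ points there are further exceptions. Take $d=n$ and $n$ points of multiplicity $n-1$. The system is spanned by the $2^n\ge2(d+1)$ monomials which are squarefree in $x_1,\dots,x_n$. All but one of them are divisible by $x_0$, so two lines impose at most $2d+1$ conditions.
\end{rem}

\section{The main theorem for arbitrary zero-dimensional schemes}

For $m\ge1$, let $d_0=d_0(n,m)$ be the least $e\ge0$ such that
\begin{equation}\label{dzero}
n\binom{m+n-2}{n-1}\le(n-1)\binom{e+n-1}{n-1}.
\end{equation}
Then $d_0\ge m$, and $d_0/m\to\left(\frac n{n-1}\right)^{1/(n-1)}$ as $m\to\infty$.

We begin with an approximate result. Its proof adapts the stationarity argument of \AA dlandsvik \cite{Ad}, Nenashev \cite{N}, and Blomenhofer and Casarotti \cite{BC}.

\begin{prop}\label{approx}
Let $m(Z)\le m$, $e\ge d_0$ and $V=(I_Z)_e$. Let $\sigma$ be the largest number of generic lines which impose $e+1$ conditions each, independently, on $V$. Then $\sigma\ge\tau(V)-e/2$, and $\kappa_s(V)=0$ for $s\ge\tau(V)+e/2$.
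\end{prop}

\begin{proof}
The limit \eqref{limit} contains the degree $e$ part of $(x_0,\dots,x_{n-1})^m$, which is strongly stable. So we may replace $V$ by a strongly stable space containing that part.

Consider the monomials of degree $e$ in which $x_0$ has exponent $i<e$. The proportion of them lying outside $(x_0,\dots,x_{n-1})^m$ is $\binom{m-i+n-2}{n-1}/\binom{e-i+n-1}{n-1}$ for $i<m$, and zero otherwise. It decreases with $i$, so by \eqref{dzero} it is at most $1-1/n$. Hence $V$ contains at least $\frac1n\binom{e-i+n-1}{n-1}=\tau(R_{e-i-1})$ of these monomials. Summing over $i<c$ gives
\begin{equation}\label{stable}
\dim V-\dim(V:x_0^c)\ge c\,\tau(R_{e-c})\ge c\,\tau(V:x_0^c)\qquad(1\le c\le e).
\end{equation}

The sequence $r_s=\kappa_{s-1}(V)-\kappa_s(V)$ is nonincreasing. We claim that it takes no value in $[1,e]$ twice. Suppose that $r_s=r_{s+1}=r\in[1,e]$. Let $A$ be a union of $s$ generic lines, and $M$ another generic line. The $r$-dimensional space $V(-A)|_M$ is unchanged if one line of $A$ is omitted. Replacing the lines one at a time, we see that it does not depend on the generic $A$.

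Therefore the span $W$ of the spaces $V(-A)$, for generic $A$, satisfies $\dim W|_M=r$. This span is invariant under triangular substitutions, so it is strongly stable. Such a substitution takes $M$ to the line $x_2=\dots=x_n=0$, so $W$ contains exactly $r$ monomials in $x_0,x_1$. By strong stability, all forms of $W$ are divisible by $x_0^c$, where $c=e+1-r$.

Put $V'=V:x_0^c\subset R_{r-1}$. Then $V(-A)=x_0^cV'(-A)$, and $V'(-A)$ maps onto $H^0(\mathcal O_M(r-1))$. So $s+1$ generic lines impose independent conditions on $V'$. It follows that $\tau(V')>s$ and
\[
\dim V'-sr=\kappa_s(V)\ge\dim V-s(e+1).
\]
Thus $\dim V-\dim V'\le sc<c\,\tau(V')$, contradicting \eqref{stable}. This proves the claim.

Consequently $\kappa_\sigma(V)=(e+1)(\tau(V)-\sigma)$ is a sum of $p$ distinct integers of $[1,e]$, for some $p\le e$, and $\sigma+p$ generic lines kill $V$. From $\binom{p+1}2\le\kappa_\sigma(V)\le\binom{e+1}2$ we obtain $\sigma\ge\tau(V)-e/2$ and
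\[
\sigma+p\le\tau(V)+p-\frac{p(p+1)}{2(e+1)}\le\tau(V)+\frac e2 .\qedhere
\]
\end{proof}

\begin{thm}\label{arbitrary}
Let $n\ge4$ and $m\ge1$.
\begin{itemize}
\item[(i)] Suppose that $d\ge d_0+2$ if $n\ge6$, and that $d\ge d_0+20$ if $n=4,5$. Then $(*)$ holds for every zero-dimensional scheme $Z\subset\PP^n$ with $m(Z)\le m$ and for every $s$.
\item[(ii)] If $m\le d\le d_0-2$, then $(*)$ fails for some reduced $Z$ with $m(Z)=m$ and some $s$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Put $V_e=(I_Z)_e$ and $\tau_e=\tau(V_e)$. For $e\ge d_0$, let $\sigma_e$ be as in Proposition \ref{approx}, and put $w_e=\dim V_e-\sigma_e(e+1)$. Thus $w_e\le\binom{e+1}2$. Set
\[
c_e=\binom e2\quad(n\ge6),\qquad c_e=\Bigl\lfloor\frac{(e+2)(e+3)}{16}\Bigr\rfloor\quad(n=4,5).
\]

Let $e\ge d_0+2$. By \eqref{DZ} and \eqref{D} we have $\tau_{e-1}-\tau_{e-2}\ge e$. So $\sigma_{e-1}\ge\tau_{e-2}+(e-2)/2$, and a union $A$ of $\sigma_{e-1}$ generic lines kills $V_{e-2}$. Hence a generic hyperplane kills $V_{e-1}(-A)$. Moreover, Lemma \ref{num3} of the Appendix gives $2c_e\le\tau_e-\tau_{e-1}$ and $c_e\le\tau_{e-1}-(e-1)/2\le\sigma_{e-1}$.

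Put $\nu=\min\{w_{e-1},c_e\}$, and let $s$ be the largest integer such that $\dim V_e-s(e+1)\ge w_{e-1}-\nu$. Then
\[
s-\sigma_{e-1}=\Bigl\lfloor\frac{\dim S_e-\sigma_{e-1}+\nu}{e+1}\Bigr\rfloor\ge\lfloor\tau_e-\tau_{e-1}\rfloor\ge2\nu .
\]
Applying Lemma \ref{sunstep} to $s$ and to $s+1$, we reach two conclusions:
\begin{itemize}
\item if $w_{e-1}\le c_e$, then $V_e$ is good;
\item if $w_{e-1}>c_e$, then $w_e\le w_{e-1}-c_e+e$.
\end{itemize}
For $n\ge6$ the first alternative always holds, and we are done.

Let $n=4$ or $5$, and suppose that $V_d$ is not good. Put $f=d-12$, so that $f\ge d_0+8\ge9$. For $e\ge9$ we have $c_e\ge e-1$ and $c_e-e\ge e(e-12)/16$. If $f\le e\le d$ and $V_e$ is not good, then $w_{e-1}>c_e\ge e-1$, so $V_{e-1}$ is not good either. Thus the second alternative holds throughout this range. Summing, we get
\[
\binom f2\ge w_{f-1}\ge\sum_{e=f}^{f+12}\frac{e(e-12)}{16}\ge\frac{13(f^2-36)}{16}.
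\]
This says $5f^2+8f\le468$, which is false for $f\ge9$.

(ii) Let $Z$ consist of $\binom{m+n-2}{n-1}$ generic points of a hyperplane $H=\{h=0\}$, so that $m(Z)=m$. Put $V=(I_Z)_d$ and $s=\dim V|_H+1$. Since \eqref{dzero} fails for $e=d+1$,
\[
\deg Z>\frac{n-1}n\binom{d+n}{n-1}\ge\frac{n-1}n\binom{d+n-1}{n-1}+1 .
\]
Hence $s<\frac1n\binom{d+n-1}{n-1}=\tau(R_{d-1})$. As $V\supset hR_{d-1}$, we have $\kappa_s(V)\ge\dim R_{d-1}-sd$. This number is positive and equals $\dim V-s(d+1)+1$, so $(*)$ fails.
\end{proof}

\section{Appendix}

\begin{lem}\label{num1}
Let $d\ge2$, $0\le\rho'<d$ and $t'\ge\lfloor(d+1)(d+2)/6\rfloor$ be integers. Suppose that $(d+1)x\in\mathbb Z$ and $\frac{2d+1}4+\frac{\rho'}d<x\le d+2$. Put
\[
\nu_j=\min\{\rho',\max\{j-1,2j-4\}\},\qquad\beta_j=\max\Bigl\{0,\binom{d+2-j}2-t'\Bigr\}.
\]
Then $\rho'-\nu_j+\beta_j\le\max\{0,(d+1)(x-j)\}$ for $j=\lfloor x\rfloor$ and $j=\lceil x\rceil$.
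\end{lem}

\begin{proof}
If $(d+1)/2\le j\le d+2$, then $\beta_j=0$, because
\[
\binom{d+2-j}2\le\frac{(d+1)(d+3)}8\le\frac{(d+1)(d+2)}6 .
\]

Let $j=\lceil x\rceil$. Then $2j\ge d+1$, so $\beta_j=0$. Since $d\ge\rho'+1$,
\[
2j>d+\frac12+\frac{2\rho'}d\ge\rho'+\frac72-\frac2{\rho'+1}.
\]
This gives $2j-4\ge\rho'$ if $\rho'\ge3$, and $j-1\ge\rho'$ if $\rho'\le2$. So $\nu_j=\rho'$, as required.

Now let $j=\lfloor x\rfloor<x$. Then $2j\ge d-1$, and $\rho=(d+1)(x-j)$ is a positive integer with
\[
\rho>\rho'+(d+1)\Bigl(\frac{2d+1}4-j\Bigr).
\]
There are three cases.

If $2j\ge d+1$, then $\beta_j=0$ and $\rho'-\nu_j\le2$. Equality forces $2j=d+1$ and $\rho'=d-1$, and then $\rho>(3d-5)/4\ge1$. So $\rho'-\nu_j\le\rho$.

If $2j=d$, then $\rho\ge\rho'+1$. Also $\beta_j\le1$, because the inequality $\frac{(d+2)(d+4)}8-1\le\frac{(d+1)(d+2)}6$ is equivalent to $(d-2)(d-4)\ge0$, and $d$ is even.

If $2j=d-1$, then $d\ge3$ and
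\[
\beta_j\le\beta_{j+1}+d+1-j=\frac{d+3}2\le\frac{3(d+1)}4<\rho-\rho' .\qedhere
\]
\end{proof}

\begin{lem}\label{num2}
Let $e\ge1$ and $c\ge0$. Put $\psi(y)=0$ for $y<0$, and
\[
\psi(y)=\binom{y+2}2-\frac1e\sum_{i=1}^{\min\{c,y\}}\binom{y-i+2}2\qquad(0\le y\le e).
\]
Then $\psi\ge0$, $\psi(e)\ge e+1$, and
\[
\Psi:=\frac1{e+1}\sum_{a=0}^{c+1}\psi(e-a)>e+1-\frac1e-\frac1{e+1}.
\]
\end{lem}

\begin{proof}
The sum in the definition of $\psi(y)$ is at most $\binom{y+2}3$. Hence $\psi(y)\ge\bigl(1-\frac y{3e}\bigr)\binom{y+2}2$ for $0\le y\le e$, which gives the first two claims.

If $c=0$, then $\Psi=e+1$. If $c\ge1$, the bound above applied to $a=0,1,2$ gives $\Psi\ge e+\frac12$, which suffices for $e\le3$.

Let $e\ge4$. If $c=1$, then $(e+1)\Psi=\frac32e^2+\frac52-\frac1e\ge(e+1)^2$. If $c\ge2$, the further term $\psi(e-3)\ge\frac{2e+3}{3e}\binom{e-1}2\ge\frac{e+1}2$ gives $\Psi\ge e+1$.
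\end{proof}

\begin{lem}\label{num3}
For $e\ge1$, the numbers $c_e$ in the proof of Theorem \ref{arbitrary} satisfy
\[
2c_e\le D_n(e)\qquad\text{and}\qquad c_e\le\frac{\dim S_{e-1}}e-\frac{e-1}2 .
\]
\end{lem}

\begin{proof}
Both right sides increase with $n$, so it suffices to take $n=4$ and $n=6$.

For $n=4$, the first inequality follows from \eqref{D}. The right side of the second is $(e^2+5)/6$, which is at least $(e+2)(e+3)/16$ because $5e^2-15e+22>0$.

For $n=6$, both $(e+2)(e+5)$ and $(e+3)(e+4)$ are at least $12e$. Hence $D_6(e)=(e+2)(e+3)(e+4)(e+5)/144\ge e^2$. The second inequality is equivalent to $(e+2)(e+3)(e+4)\ge60(e-1)$, and this holds since $12e(e+2)\ge60(e-1)$.
\end{proof}

\end{document}
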